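# Absorbing a box: short proofs of the Yang–Zinn-Justin theorems on higher spin Yangian modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zinn-Justin proved that the Yangian of $\mathfrak{sl}_2$ acts on the localized critical cohomology of a mixed spin quiver with potential. They also proved that the weight functions of this quiver are partition functions of a lattice model. We give short proofs of both theorems for arbitrary spins. Both proofs use the same cancellation: a box at the foot of a column can be absorbed into the column, lowering its spin. This replaces the case-by-case verification in the first proof and the $F$-basis in the second.

## 1. The two theorems

The paper [YZ] has two main theorems, Theorems 1 and 2 of its introduction. They are Theorems A and B below.

Fix integers $\ell_1,\dots,\ell_w\ge 0$ and indeterminates $\hbar,z_1,\dots,z_w$. Put
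$$
\eta=2\hbar,\qquad \beta_j=z_j-\ell_j\hbar,\qquad \alpha_j=z_j+\ell_j\hbar=\beta_j+\ell_j\eta,
$$
$$
\alpha(u)=\prod_j(u-\alpha_j),\qquad \beta(u)=\prod_j(u-\beta_j).
$$
Let $\Lambda=\{\lambda\in\mathbb Z^w: 0\le\lambda_j\le\ell_j\}$, and let $\mathbf 1_j$ be the $j$-th unit vector of $\mathbb Z^w$.

### The Yangian action

Let $\tilde X_v^{st}$ be the variety of tuples
$$
\epsilon\in\operatorname{End}(\mathbb C^v),\qquad a_1^*,\dots,a_w^*\in\mathbb C^v,\qquad a_1,\dots,a_w\in(\mathbb C^v)^*
$$
such that the $a_j^*$ generate $\mathbb C^v$ as a $\mathbb C[\epsilon]$-module. It carries the potential $\mathbf w=\sum_j a_j(\epsilon^{\ell_j}a_j^*)$ and an action of $\mathrm{GL}_v\times T$, where $T=\mathbb C^*\times(\mathbb C^*)^w$. The first factor of $T$ has weight $-2$ on $\epsilon$ and weight $\ell_j$ on $a_j$ and $a_j^*$. The $j$-th factor of $(\mathbb C^*)^w$ scales $a_j$ and $a_j^*$ inversely. With $K=\mathbb C(\hbar,z_1,\dots,z_w)$, set
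$$
\mathcal H=\bigoplus_{v\ge0}H^*_{c,T}\big(\tilde X_v^{st}/\mathrm{GL}_v,\varphi_{\mathbf w}\big)^\vee\otimes_{H_T^*(\mathrm{pt})}K .
$$

The Yangian $Y_\hbar(\mathfrak{sl}_2)$ has generators $X_r^+=e_r$, $X_r^-=f_r$ and $\psi_r$ for $r\ge0$. In the normalization of [YZ], its relations are, for $\sigma=\pm1$,
$$
\begin{aligned}
&\text{(Y1)}&&[\psi_r,\psi_s]=0,\\
&\text{(Y2)}&&[\psi_0,X_s^\sigma]=2\sigma X_s^\sigma,\\
&\text{(Y3)}&&[\psi_{r+1},X_s^\sigma]-[\psi_r,X_{s+1}^\sigma]=\sigma\eta\,(\psi_rX_s^\sigma+X_s^\sigma\psi_r),\\
&\text{(Y4)}&&[X^\sigma_{r+1},X_s^\sigma]-[X^\sigma_r,X_{s+1}^\sigma]=\sigma\eta\,(X^\sigma_rX_s^\sigma+X_s^\sigma X^\sigma_r),\\
&\text{(Y5)}&&[e_r,f_s]=\eta\,\psi_{r+s}.
\end{aligned}
$$

The *boxes* of $\lambda\in\Lambda$ are the elements $\beta_j+k\eta$ with $0\le k<\lambda_j$. Let $Q_\lambda(u)$ be the monic polynomial whose roots are these boxes.

**Theorem A.** *The space $\mathcal H$ has a basis of torus fixed points $|\lambda\rangle$, $\lambda\in\Lambda$, and $Y_\hbar(\mathfrak{sl}_2)$ acts on it as follows. The series $1+\eta\sum_r\psi_ru^{-r-1}$ acts on $|\lambda\rangle$ by the expansion at $u=\infty$ of*
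$$
\Psi_\lambda(u)=\frac{Q_\lambda(u+\eta)}{Q_\lambda(u-\eta)}\,\frac{\alpha(u)}{\beta(u)}. \tag{1}
$$
*If $\lambda$ and $\mu=\lambda+\mathbf 1_j$ lie in $\Lambda$, and $x=\beta_j+\lambda_j\eta$ is the new box, then*
$$
\langle\mu|e_r|\lambda\rangle=\operatorname*{Res}_{u=x}\,u^r\frac{Q_\lambda(u)}{Q_\lambda(u-\eta)}\frac{\alpha(u)}{\beta(u)},
\qquad
\langle\lambda|f_r|\mu\rangle=-x^r\frac{Q_\lambda(x+\eta)}{Q_\lambda(x)}. \tag{2}
$$
*All other matrix entries of $e_r$ and $f_r$ vanish.*

Here $\langle\mu|X|\lambda\rangle$ is the coefficient of $|\mu\rangle$ in $X|\lambda\rangle$.

These are the operators of [YZ, §3.1], except for the minus sign in $f_r$, which is needed for (Y5). Indeed, for $w=\ell_1=1$ we have $e_0|0\rangle=-\eta|1\rangle$ and $\psi_0|0\rangle=-|0\rangle$, so (Y5) forces $f_0|1\rangle=-|0\rangle$.

### The lattice model

Fix $\lambda\in\Lambda$ and put $v=\sum_j\lambda_j$. Take a grid with rows $1,\dots,v$ from top to bottom and columns $1,\dots,w$ from left to right. Row $i$ carries a variable $y_i$.

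A *state* labels horizontal edges by $0$ or $1$, and vertical edges of column $j$ by $0,\dots,\ell_j$. The boundary labels are $1$ on the left, $0$ on the right and at the bottom, and $\lambda_j$ at the top of column $j$. The allowed vertices in row $i$ and column $j$, with their weights from [YZ, §7], are:

| type | left | right | bottom | top | weight |
|---|---|---|---|---|---|
| vertical | 0 | 0 | $m$ | $m$ | $y_i-\alpha_j+m\eta$ |
| pass | 1 | 1 | $m$ | $m$ | $y_i-\beta_j-m\eta$ |
| turn up | 1 | 0 | $m$ | $m+1$ | $(\ell_j-m)\eta$ |
| turn right | 0 | 1 | $m$ | $m-1$ | $m\eta$ |

The partition function $Z_\lambda$, denoted $\tilde W_\lambda$ in [YZ], is the sum over all states of the product of the vertex weights.

The weight function $W_\lambda^{\mathrm{id}}$ is the framed shuffle product $1\star\dots\star1$ of [YZ, §5.1]. Written out, it is
$$
W^{\mathrm{id}}_\lambda=\sum_\kappa\ \prod_{\kappa(i)<\kappa(k)}\frac{y_k-y_i-\eta}{y_i-y_k}\ \prod_{i=1}^v\Big(\prod_{j<\kappa(i)}(y_i-\beta_j)\prod_{j>\kappa(i)}(\alpha_j-y_i)\Big), \tag{3}
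$$
where $\kappa$ runs over the maps $\{1,\dots,v\}\to\{1,\dots,w\}$ that take each value $j$ exactly $\lambda_j$ times.

**Theorem B.** *For every $\lambda\in\Lambda$,*
$$
Z_\lambda=\Big(\prod_{j=1}^w(-1)^{\lambda_j(v+w-j-\sum_{s\le j}\lambda_s)}(2\hbar)^{\lambda_j}\frac{\ell_j!}{(\ell_j-\lambda_j)!}\Big)\,W_\lambda^{\mathrm{id}} .
$$

## 2. Earlier proofs and what is new

**Earlier work on Theorem A.** In [YZ, §3.1] the relations are checked in a series of lemmas about products over all boxes, with separate computations for $e$ and $f$. Cao, Okounkov, Zhou and Zhou [COZZ] construct Yangian actions on critical cohomology in much greater generality, using Hall algebras and critical stable envelopes. Their §9 includes higher spin modules. On the algebraic side, Gerasimov, Kharchev, Lebedev and Oblezin [GKLO, Theorem 3.1] represent Yangians by difference operators.

**Earlier work on Theorem B.** The proof in [YZ, §7 and Appendix A] constructs an $F$-basis. It uses the Yang–Baxter, unitarity and $RLL$ relations, together with Bruhat order on double cosets.

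The identity is a rational form of a known formula for off-shell Bethe vectors. Borodin [B, Theorem 5.1] proves the homogeneous trigonometric version by summing a branching rule. Borodin and Petrov [BP, (4.23)], following Felder and Varchenko [FV], prove the inhomogeneous trigonometric version by the algebraic Bethe ansatz. This is the simplest earlier argument I know for arbitrary spins. It uses exchange relations among several entries of the monodromy matrix, a formula for splitting a Bethe vector between blocks of columns, and a Hall–Littlewood symmetrization identity.

For spin $1/2$, Motegi [M] uses the interpolation method of Korepin and Izergin [K, I]. There a specialization freezes both a row and a column.

**What is new.** Both proofs below rest on the identity
$$
(u-\beta_j)\cdot\frac{u-x-\eta}{u-x}=u-(\beta_j+\eta)\qquad\text{when }x=\beta_j. \tag{$*$}
$$
It absorbs a box at the foot of column $j$ by the change $(\beta_j,\ell_j)\mapsto(\beta_j+\eta,\ell_j-1)$, which leaves $\alpha_j$ fixed.

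- For Theorem B we use the interpolation method. In higher spin the column no longer freezes. The new observation is that what remains is the same model with $\ell_1$ lowered by one, and that $(*)$ gives the same recursion for (3), term by term. The only consequence of integrability needed is that rows commute, and we prove it. No change of basis, further exchange relation, fusion or summation identity is used. I have not found this argument in the literature.

- For Theorem A, absorbing all boxes turns (1) and (2) into rank one difference operators of the type in [GKLO]. The simplification comes from this reduction. That such operators satisfy the Yangian relations is due to [GKLO]. We nevertheless check the relations in full, treating $e$ and $f$ together and with no boundary cases.

The only results we import are two general theorems on equivariant cohomology. They are used, as in [YZ], only to obtain the basis of $\mathcal H$.

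## 3. Proof of Theorem A

### Step 1: the basis

We use the following two results.

*Dimensional reduction* [D, Theorem A.1 and Corollary A.9]. Let $X\times\mathbb C^n\to X$ be a $G$-equivariant vector bundle over a smooth variety. Let $g=\sum_k g_k(x)t_k$ be an invariant function that is linear in the fibre coordinates $t_k$, and let $X_0\subset X$ be the common zero locus of the $g_k$. Then $H^*_{c,G}(X\times\mathbb C^n,\varphi_g)\cong H^*_{c,G}(X_0)$ as $H_G^*(\mathrm{pt})$-modules, up to a degree shift.

*Localization* [Br, Lemma 1]. For a variety $M$ with an action of a torus $T$, the pushforward $H^*_{c,T}(M^T)^\vee\to H^*_{c,T}(M)^\vee$ in equivariant Borel–Moore homology becomes an isomorphism after inverting finitely many nontrivial characters.

The potential is linear in the $a_j$, and stability does not involve them. Dimensional reduction with $G=\mathrm{GL}_v\times T$ therefore identifies the $v$-th summand of $\mathcal H$ with $H^*_{c,T}(M_v)^\vee\otimes K$, where
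$$
M_v=\{(\epsilon,a_1^*,\dots,a_w^*)\text{ stable}:\ \epsilon^{\ell_j}a_j^*=0\text{ for all }j\}/\mathrm{GL}_v .
$$
Send such a point to the kernel of the surjection
$$
\bigoplus_j\mathbb C[t]/(t^{\ell_j})\to\mathbb C^v,\qquad (h_j)\mapsto\sum_jh_j(\epsilon)a_j^* .
$$
This identifies the points of $M_v$ with the $\mathbb C[t]$-submodules of codimension $v$.

The torus $(\mathbb C^*)^w$ scales the summands by distinct characters. A fixed submodule is therefore a direct sum of ideals $(t^{\lambda_j})$, with $\lambda\in\Lambda$ and $\sum_j\lambda_j=v$. These submodules are also fixed by the remaining $\mathbb C^*$, which rescales $t$ and the generators. Localization now gives the basis $|\lambda\rangle$.

### Step 2: absorb all boxes

Put
$$
p_j=p_j(\lambda)=\beta_j+\lambda_j\eta,\qquad P_\lambda(u)=\prod_j(u-p_j),
$$
so that $P_\lambda'(p_j)=\prod_{i\ne j}(p_j-p_i)$. Applying $(*)$ to each box in turn gives
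$$
\beta(u)\,\frac{Q_\lambda(u-\eta)}{Q_\lambda(u)}=P_\lambda(u).
$$
Substitute this identity, at $u$ and at $u+\eta$, into (1) and (2). The entry of $e_r$ becomes $\operatorname{Res}_{u=x}u^r\alpha(u)/P_\lambda(u)$. The entry of $f_r$ becomes $-x^r\beta(x+\eta)/P_\lambda(x+\eta)$, where $x+\eta=p_j(\mu)$ and $P_\lambda(x+\eta)=\eta P'_\mu(p_j(\mu))$. Hence
$$
\Psi_\lambda(u)=\frac{\alpha(u)\,\beta(u+\eta)}{P_\lambda(u)\,P_\lambda(u+\eta)},
\qquad
X_r^\sigma|\lambda\rangle=\sum_j(x_j^\sigma)^r\,c_j^\sigma(\lambda)\,|\lambda+\sigma\mathbf 1_j\rangle, \tag{4}
$$
where
$$
x_j^+=p_j,\qquad x_j^-=p_j-\eta,\qquad
c_j^+(\lambda)=\frac{\alpha(p_j)}{P'_\lambda(p_j)},\qquad
c_j^-(\lambda)=-\frac{\beta(p_j)}{\eta P'_\lambda(p_j)} .
$$
We call $\lambda\to\lambda+\sigma\mathbf 1_j$ a *move* in column $j$, with *box* $x_j^\sigma$ and *amplitude* $c_j^\sigma(\lambda)$.

Since the $z_j$ are independent, (4) defines operators on the $K$-vector space with basis indexed by all of $\mathbb Z^w$. They preserve $\mathcal H$, because $c_j^+=0$ when $\lambda_j=\ell_j$ and $c_j^-=0$ when $\lambda_j=0$. It suffices to check the relations on this larger space.

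For $i\ne j$, a move in column $j$ does not change $x_i^\sigma$, and it changes exactly one factor of $c_i^\sigma$:
$$
c_i^\sigma(\lambda+\tau\mathbf 1_j)=\frac{p_i-p_j}{p_i-p_j-\tau\eta}\,c_i^\sigma(\lambda)\qquad(\sigma,\tau=\pm1). \tag{5}
$$

### Step 3: the relations

**(Y1)–(Y3).** The $\psi_r$ are diagonal, so they commute. For a move $\lambda\to\mu$ with sign $\sigma$ and box $x$, formula (4) gives $\Psi_\mu/\Psi_\lambda=(u-x+\sigma\eta)/(u-x-\sigma\eta)$. Equivalently,
$$
(u-x)(\Psi_\mu-\Psi_\lambda)=\sigma\eta\,(\Psi_\mu+\Psi_\lambda).
$$
Multiply by $\langle\mu|X_s^\sigma|\lambda\rangle/\eta$. The coefficient of $u^0$ is the $(\mu,\lambda)$ entry of (Y2), and the coefficient of $u^{-r-1}$ is that of (Y3).

**(Y4).** Fix $\sigma$ and omit it from superscripts. The relation says that
$$
D_{r,s}=X_{r+1}X_s-X_rX_{s+1}-\sigma\eta X_rX_s
$$
is antisymmetric in $r,s$. A move in column $j$ with box $x'$, followed by a move in column $i$ with box $x$, contributes $(x-x'-\sigma\eta)\,x^r(x')^s$ times the two amplitudes.

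If $i=j$, then $x=x'+\sigma\eta$ and the contribution is zero. If $i\ne j$, then $x-x'=p_i-p_j$, and the first factor cancels the denominator in (5). Thus
$$
D_{r,s}|\lambda\rangle=\sum_{i\ne j}(p_i-p_j)\,x_i^r\,x_j^s\,c_i(\lambda)c_j(\lambda)\,|\lambda+\sigma\mathbf 1_i+\sigma\mathbf 1_j\rangle .
$$
Exchanging $i$ and $j$ shows that $D_{s,r}=-D_{r,s}$.

**(Y5).** For $i\ne j$, the two routes from $\lambda$ to $\lambda+\mathbf 1_i-\mathbf 1_j$ use the same boxes. By (5), both have total amplitude
$$
\frac{p_i-p_j}{p_i-p_j+\eta}\,c_i^+(\lambda)c_j^-(\lambda).
$$
So $[e_r,f_s]$ is diagonal. The two round trips in column $j$ give
$$
c_j^-(\lambda)\,c_j^+(\lambda-\mathbf 1_j)=\frac{\alpha(p_j-\eta)\,\beta(p_j)}{P_\lambda(p_j-\eta)\,P'_\lambda(p_j)}=\operatorname*{Res}_{u=p_j-\eta}\Psi_\lambda,
$$
$$
-c_j^+(\lambda)\,c_j^-(\lambda+\mathbf 1_j)=\frac{\alpha(p_j)\,\beta(p_j+\eta)}{P'_\lambda(p_j)\,P_\lambda(p_j+\eta)}=\operatorname*{Res}_{u=p_j}\Psi_\lambda .
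$$
Their boxes are $p_j-\eta$ and $p_j$, respectively. These $2w$ distinct points are the roots of the denominator of $\Psi_\lambda$ in (4).

Hence $\langle\lambda|[e_r,f_s]|\lambda\rangle$ is the sum of all finite residues of $u^{r+s}\Psi_\lambda(u)$. This sum is the coefficient of $u^{-r-s-1}$ in the expansion of $\Psi_\lambda$ at infinity, namely $\eta\langle\lambda|\psi_{r+s}|\lambda\rangle$. ∎

## 4. Proof of Theorem B

We first prove the standard fact that rows commute, by the usual $RLL$ argument.

**Lemma.** *$Z_\lambda$ is symmetric in $y_1,\dots,y_v$.*

*Proof.* Encode the label $m$ in column $j$ by the monomial $(-t_1)^mt_0^{\ell_j-m}$, and put $E_{bc}=t_b\,\partial/\partial t_c$ for $b,c\in\{0,1\}$. By the table of weights, a vertex with left label $b$ and right label $c$ acts, from bottom to top, as the $(b,c)$ entry of the $2\times2$ operator matrix
$$
L(y)=(y-\beta_j)\,\mathrm{Id}-\eta E .
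$$
Let superscripts $(1)$ and $(2)$ denote the two factors of $\mathbb C^2\otimes\mathbb C^2$, and let $\Pi$ be the flip. The relations $[E_{bc},E_{b'c'}]=\delta_{cb'}E_{bc'}-\delta_{bc'}E_{b'c}$ say that $[E^{(1)},E^{(2)}]=(E^{(1)}-E^{(2)})\Pi$. With $R=x-y+\eta\Pi$, we therefore have
$$
R\,L^{(1)}(x)L^{(2)}(y)-L^{(2)}(y)L^{(1)}(x)\,R=\eta^2(x-y)\Big([E^{(1)},E^{(2)}]-(E^{(1)}-E^{(2)})\Pi\Big)=0 .
$$
Operators from different columns commute. So the same relation holds for the ordered product of the matrices $L(y)$ over all columns.

Let $B(y)$ be the $(1,0)$ entry of this product. In the relation, take the entry in row $(1,1)$ and column $(0,0)$. Both indices are fixed by $\Pi$, so we get $(x-y+\eta)[B(x),B(y)]=0$, and the $B(y_i)$ commute. Finally, $Z_\lambda$ is the matrix entry of $B(y_1)\cdots B(y_v)$ from the bottom labels $0$ to the top labels $\lambda$. ∎

Now put
$$
N_\lambda=\prod_j\eta^{\lambda_j}\frac{\ell_j!}{(\ell_j-\lambda_j)!},
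$$
$$
U_\lambda=\sum_\kappa\ \prod_{\kappa(i)<\kappa(k)}\frac{y_k-y_i-\eta}{y_k-y_i}\ \prod_{i=1}^v\Big(\prod_{j<\kappa(i)}(y_i-\beta_j)\prod_{j>\kappa(i)}(y_i-\alpha_j)\Big).
$$
Each summand is obtained from the corresponding summand of (3) by $\sum_j\lambda_j\big(\sum_{s>j}\lambda_s+w-j\big)$ sign changes. So Theorem B says
$$
Z_\lambda=N_\lambda U_\lambda. \tag{6}
$$
We prove (6) by induction on $v+w$, for all spins at once. We use the $\beta_j$ as independent variables in place of the $z_j$. If $v=0$, both sides are $1$. Assume $v\ge1$.

Every vertex in column 1 has left label $1$. Exactly $\lambda_1$ of these vertices therefore turn up, with weights independent of $\beta_1$. The other $v-\lambda_1$ are passes, with weights linear in $\beta_1$. Likewise, $\beta_1$ enters a summand of $U_\lambda$ only through the $v-\lambda_1$ factors $y_i-\beta_1$ with $\kappa(i)>1$.

**Case $\lambda_1=0$.** Column 1 consists of passes with $m=0$. Each side of (6) equals $\prod_i(y_i-\beta_1)$ times the same expression with column 1 deleted. The induction hypothesis applies.

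**Case $\lambda_1\ge1$.** Both sides of (6) are polynomials in $\beta_1$ of degree less than $v$, over the field of rational functions in the other variables. It suffices to compare them at the $v$ points $\beta_1=y_1,\dots,y_v$. Both sides are symmetric in the $y_i$, the left by the Lemma and the right by its definition. So it suffices to take $\beta_1=y_v$.

Write $Z',N',U'$ for the quantities attached to the rows $y_1,\dots,y_{v-1}$ and the data
$$
\lambda_1'=\lambda_1-1,\qquad \ell_1'=\ell_1-1,\qquad \beta_1'=\beta_1+\eta,
$$
with all other columns unchanged. Then $N_\lambda=\ell_1\eta\,N'$.

*The partition function.* A pass at the bottom left vertex has weight $y_v-\beta_1=0$. So in every contributing state this vertex turns up, with weight $\ell_1\eta$. The other vertices of the bottom row then have all labels $0$, and their weights are $y_v-\alpha_j$.

Above the bottom row, all vertical labels $m$ in column 1 satisfy $1\le m\le\ell_1$. Subtracting $1$ from these labels is a bijection onto the states of $Z'$. It preserves the two types of weights that occur in this column, because
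$$
y_i-\beta_1-m\eta=y_i-\beta_1'-(m-1)\eta,\qquad \ell_1-m=\ell_1'-(m-1).
$$
Therefore
$$
Z_\lambda\big|_{\beta_1=y_v}=\ell_1\eta\,\prod_{j>1}(y_v-\alpha_j)\cdot Z'. \tag{7}
$$

*The weight function.* Summands with $\kappa(v)>1$ contain the factor $y_v-\beta_1$ and vanish. In a summand with $\kappa(v)=1$, the index $v$ contributes $\prod_{j>1}(y_v-\alpha_j)$, together with one fraction for each $k$ with $\kappa(k)>1$. By $(*)$, this fraction is absorbed by the factor $y_k-\beta_1$ of the same summand:
$$
(y_k-\beta_1)\,\frac{y_k-y_v-\eta}{y_k-y_v}=y_k-\beta_1' .
$$
What remains is the summand of $U'$ indexed by the restriction of $\kappa$ to $\{1,\dots,v-1\}$. Therefore
$$
U_\lambda\big|_{\beta_1=y_v}=\prod_{j>1}(y_v-\alpha_j)\cdot U'. \tag{8}
$$

By induction $Z'=N'U'$. Since $N_\lambda=\ell_1\eta N'$, equations (7) and (8) prove (6) at $\beta_1=y_v$. This completes the induction. ∎
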